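\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[The Abel map of a non-planar curve]{The Abel map of a non-planar curve \\ and the failure of autoduality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\newcommand\cO{\mathcal{O}}
\newcommand\cI{\mathcal{I}}
\newcommand\cN{\mathcal{N}}
\newcommand\G{\mathbb{G}}
\newcommand\m{\mathfrak{m}}
\newcommand\Jb{\overline{J}}
\newcommand\tC{\widetilde{C}}
\newcommand\tR{\widetilde{R}}
\newcommand\tg{\widetilde{g}}
\newcommand\red{\mathrm{red}}
\newcommand\sn{\mathrm{sn}}
\newcommand\ab{\mathrm{ab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
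\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exx}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The autoduality theorem of Esteves--Gagn\'e--Kleiman and Arinkin identifies the Jacobian of an integral curve with planar singularities with $\Pic^0$ of its compactified Jacobian. Working in characteristic zero, we show that this is false for arbitrary singularities, even if the compactified Jacobian is given its reduced structure, and that it becomes true for every integral curve after seminormalisation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Jacobian of a smooth projective curve is its own dual. For an integral projective curve $C$ of arithmetic genus $g$, the corresponding statement involves both the Jacobian $J=\Pic^0_C$ and the compactified Jacobian $\Jb$, which parametrises torsion-free sheaves of rank one. There is an Abel map $A: C\to\Jb$, and \emph{autoduality} is said to hold if
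\[
    A^*: \Pic^0_{\Jb}\to J
\]
is an isomorphism. Esteves, Gagn\'e and Kleiman showed in \cite{EGK} that $A^*$ has a right inverse whatever the singularities of $C$ are, and they proved autoduality for curves with double points. They also observed that their proof suggests possible counterexamples in higher multiplicity. Arinkin ruled these out for planar singularities in \cite{Ari11} and went on to construct a Fourier--Mukai autoequivalence in \cite{Ari13}. Autoduality has since been extended to reducible curves with planar singularities by Melo, Rapagnetta and Viviani \cite{MRV}, and to coarse compactified Jacobians of nodal curves by Kass \cite{Kas17}.

As far as we know, it has remained undecided whether autoduality holds for all integral curves. We show that it does not.

\begin{thm}[Theorems \ref{thm:scheme} and \ref{thm:reduced}]
\label{thm:intro-failure}
Autoduality fails both for $\Jb$ and for $\Jb_\red$:
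\begin{enumerate}
\item For every $\gamma\geq 1$, there is an integral projective curve with one singular point such that $\Jb$ carries a nonzero nilpotent global function and $\dim\Pic^0_{\Jb}\geq g+\gamma$.
\item There is a rational integral projective curve with one singular point such that $\dim\Pic^0_{\Jb_\red}>g$.
\end{enumerate}
\end{thm}

We also determine what survives in general. Write $(-)^\sn$ for seminormalisation.

\begin{thm}[Theorem \ref{thm:general}]
\label{thm:intro-general}
Let $C$ be any integral projective curve. Then $\Pic^\tau_{\Jb}$ is the product of $J$ and a vector group, and the Abel map induces an isomorphism
\[
    \Pic^\tau_{\Jb^\sn}\xrightarrow{\cong}\Pic^0_{C^\sn}\;.
\]
\end{thm}

Together with a local computation, this gives autoduality in its original form for a class of curves of unbounded embedding dimension.

\begin{cor}
\label{cor:intro-sn}
If $C$ is seminormal, then so is $\Jb$, and autoduality holds for $C$.
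\end{cor}

Arinkin's proof puts $C$ into the universal family of curves with planar singularities. Over this family the compactified Jacobians are flat, integral and Gorenstein, and he reduces to smooth curves by Serre duality and a codimension estimate. These tools are lost as soon as $C$ has a non-planar point: then $\Jb$ is reducible by \cite{Reg} and \cite{KK}, and it may be nonreduced by \cite{Kas15}.

For Theorem \ref{thm:intro-general}, we use instead the method of Deligne's proof of unramified geometric class field theory, which passes to symmetric powers and to Abel maps of large degree. In general there is no natural map from $\Sym^n C$ to $\Jb$, but both receive a map from $\Hilb^n C$. These two maps need not be flat, yet their fibres are simply connected for $n\gg 0$. This controls the torsion in the Picard scheme, and hence everything except its unipotent part.

The unipotent part depends on the scheme structure. To prove Theorem \ref{thm:intro-failure}, we attach a singularity to a configuration of vectors and find explicit quadratic equations satisfied by $\Jb$ near the sheaves coming from the normalisation. A configuration built from the nodes of the Segre cubic threefold gives $\Jb$ an embedded component there. A configuration of general $6\times 6$ matrices of rank one gives $\Jb_\red$ a point of depth one. Both singularities have large embedding dimension and are not Gorenstein; we do not decide whether autoduality holds for Gorenstein curves or for space curves.

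Section 2 collects the facts about Picard schemes that we need, and Section 3 computes the fundamental group of $\Jb$. Section 4 contains the local computations. The results stated above are then proved in Section 5.

\bigskip

\noindent\textbf{Notation and conventions.} The ground field $k$ is algebraically closed of characteristic zero. Throughout, $C$ is an integral projective curve over $k$ of arithmetic genus $g$, and $\nu:\tC\to C$ is its normalisation, of genus $\tg$. Fundamental groups are \'etale fundamental groups, and simply connected schemes are nonempty and connected. Seminormal schemes are reduced.

\section{Recollections on Picard schemes and compactified Jacobians}

Let $X$ be a connected projective $k$-scheme, possibly nonreduced. Its Picard functor is represented by a group scheme $\Pic_X$ locally of finite type with Lie algebra $H^1(X,\cO)$. The open subgroup $\Pic^\tau_X$ of points having a nonzero multiple in $\Pic^0_X$ is of finite type; see \cite[\S\S 8.2, 8.4]{BLR}. These groups are smooth since $k$ has characteristic zero. As $H^0(X,\cO^\times)$ is divisible, the Kummer sequence gives
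\begin{equation}
\label{eq:kummer}
    \Pic(X)[m]\cong\Hom(\pi_1(X),\mu_m)\;.
\end{equation}

\begin{lem}
\label{lem:torsionfree}
A commutative algebraic group over $k$ without nonzero torsion points is a vector group.
\end{lem}
\begin{proof}
The group is a successive extension of a finite group, an abelian variety, a torus and a vector group. The last three have divisible groups of $k$-points, so a nonzero torsion point in any of the first three would lift to a torsion point of the whole group.
\end{proof}

\begin{defi}
The \emph{compactified Jacobian} $\Jb$ is the moduli scheme of torsion-free sheaves $F$ of rank one on $C$ with $\chi(F)=\chi(\cO_C)$. Given a line bundle $L$ of degree one, the \emph{Abel map} is
\[
    A: C\to\Jb\;,\qquad P\mapsto\cI_P\otimes L\;.
\]
\end{defi}

The scheme $\Jb$ is a projective fine moduli space by \cite[Thm.\ 8.1]{AK}, and $J$ acts on it by tensor product. The sheaves it parametrises are simple, so its completed local rings prorepresent their deformation functors. Changing $L$ composes $A$ with an automorphism of $\Jb$. This affects none of our statements, so we take $L=\cO(o)$ for a smooth point $o\in C$.

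\begin{prop}
\label{prop:rightinverse}
For every $C$, the homomorphism $A^*:\Pic^0_{\Jb}\to J$ has a right inverse.
\end{prop}
\begin{proof}
See \cite[Prop.\ 2.2, Rem.\ 2.3]{EGK}. The right inverse is defined by the determinant of cohomology. It is a homomorphism because, for a divisor $\sum n_iP_i$ of degree zero on the smooth locus, it sends $\cO(\sum n_iP_i)$ to the line bundle with fibre $\bigotimes F|_{P_i}^{-n_i}$ at $F$.
\end{proof}

Finally, recall that $\nu^*: J\to\Pic^0_{\tC}$ is surjective, and that its kernel $G$ is connected and affine. The map $\nu_*:\Pic^{\tg-g}_{\tC}\to\Jb$ is injective, since a line bundle $L_0$ is the quotient of $\nu^*\nu_*L_0$ by its torsion. Its image is therefore a closed $J$-orbit
\[
    Z\cong J/G\;,
\]
which we give the reduced structure.

\section{The fundamental group of $\Jb$}

This section is devoted to the following result.

\begin{prop}
\label{prop:pi1}
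The scheme $\Jb$ is connected and the Abel map induces an isomorphism $\pi_1(C)^\ab\cong\pi_1(\Jb)$.
\end{prop}

Connectedness is due to Altman, Iarrobino and Kleiman \cite{AIK}. For one-point compactifications of smooth curves, the corresponding statement on $H_1$ was proved by Kass and Wickelgren \cite{KW}. We need three lemmas, all of which are essentially known.

\begin{lem}
\label{lem:fibres}
Let $f: X\to Y$ be a morphism of projective $k$-schemes whose fibres over $k$-points are simply connected. Then $f^*$ is an equivalence on finite \'etale covers.
\end{lem}
\begin{proof}
The finite map in the Stein factorisation is bijective on $k$-points, hence a universal homeomorphism. We may thus assume $f_*\cO_X=\cO_Y$, and then $f^*$ is fully faithful. Let $X'\to X$ be finite \'etale. It splits over the fibre at any $y\in Y(k)$, and therefore over $\Spec\widehat{\cO}_{Y,y}$ by \cite[Exp.\ X, Thm.\ 2.1]{SGA1}. By flat base change, the Stein factorisation $Y'$ of $X'\to Y$ is \'etale over $Y$ and $X'\cong X\times_Y Y'$.
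\end{proof}

The next lemma also follows from Horrocks' theorem on fixed points of unipotent groups \cite{Hor}.

\begin{lem}
\label{lem:punctual}
For $P\in C$ and $j\geq 0$, the reduced scheme $H_j\subseteq\Hilb^jC$ of subschemes supported at $P$ is simply connected.
\end{lem}
\begin{proof}
Consider the reduced scheme of pairs $(\cI,\cI')\in H_j\times H_{j+1}$ with $\cI'\subseteq\cI$. Up to universal homeomorphism, its fibre over $\cI$ is the projective space of hyperplanes in $\cI/\m_P\cI$, and its fibre over $\cI'$ is the projective space of lines in the socle of $\cO_C/\cI'$. Both are nonempty. By Lemma \ref{lem:fibres}, the schemes $H_j$ and $H_{j+1}$ have equivalent categories of finite \'etale covers, and $H_0$ is a point.
\end{proof}

\begin{lem}
\label{lem:sym}
For $n\geq 2$, the map $P\mapsto P+(n-1)o$ induces an isomorphism $\pi_1(C)^\ab\cong\pi_1(\Sym^nC)$.
\end{lem}
\begin{proof}
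We recall the classical argument. Pull a connected finite \'etale cover of $\Sym^nC$ back to $C^n$. Every connected component meets the fibre over $(o,\dots,o)$, on which the symmetric group acts trivially. Hence every component is stable under this group, and there is only one. Thus $\pi_1(C)^n=\pi_1(C^n)$ surjects onto $\pi_1(\Sym^nC)$. The $n$ factors commute and have the same image, so $\pi_1(C)^\ab\to\pi_1(\Sym^nC)$ is well defined and surjective.

Conversely, let $T$ be a torsor on $C$ under a finite abelian group. Then $T^{\boxtimes n}$ is equivariant for the symmetric group, and stabilisers act trivially on its fibres. It descends to a torsor on $\Sym^nC$ whose restriction to $C$ is $T$. This proves injectivity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pi1}]
Consider the maps
\[
    \Sym^nC\longleftarrow\Hilb^nC\longrightarrow\Jb\;,
\]
where the first is the Hilbert--Chow morphism \cite[Exp.\ XVII, 6.3]{SGA4} and the second is $\cI\mapsto\cI(no)$. Up to universal homeomorphism, the fibres of the first map are products of the schemes from Lemma \ref{lem:punctual}, so they are simply connected.

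In the same sense, the fibre of the second map over $F$ is the projective space of lines in $\Hom(F,\cO(no))$. We have $\Hom(F,\omega_C(2o))=H^1(C,F(-2o))^*\neq 0$ because $\chi(F(-2o))<0$, and $\omega_C(2o)$ embeds into $\cO(no)$ for large $n$. For such $n$, all these projective spaces are nonempty.

Lemma \ref{lem:fibres} now applies to both maps. Composing them with $C\to\Hilb^nC$, $P\mapsto\cI_P(-(n-1)o)$, gives the map of Lemma \ref{lem:sym} and the Abel map, respectively. The claim follows.
\end{proof}

\section{The local structure of $\Jb$ along the closed orbit}

We now study $\Jb$ near $Z$ for a class of singularities defined by linear algebra. After introducing coordinates, we construct a nonzero function which is killed by the ideal of $Z$ in one example, and a function on a punctured neighbourhood of $Z$ which does not extend in another.

\subsection{Coordinates and equations}

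Let $S\subseteq\tC$ be the preimage of the singular locus. Choose a uniformiser at each point of $S$, denote all of them by $t$, and put
\[
    \tR=k[[t]]^S\;,\qquad K=k(\!(t)\!)^S\;,\qquad K^-=(t^{-1}k[t^{-1}])^S\;.
\]
Write $e_i$, $i\in S$, for the standard idempotents. Let $R\subseteq\tR$ be the product of the completed local rings of $C$ at its singular points, and let $R_0\subseteq k^S$ consist of the functions which are constant on the fibres of $\nu$. Then $G=\tR^\times/R^\times$ is the product of a unipotent group and the image of the torus $(k^\times)^S$.

\begin{defi}
Let $(\ell_i)_{i\in S}$ be vectors in a vector space $W$ which span $W$ even after any two of them are removed, and let
\[
    V=\Big\{v\in k^S:\sum_i v_i\ell_i=0\Big\}\;.
\]
We say that $C$ is \emph{of type} $(\ell_i)$ if $R=R_0\oplus tV\oplus t^2\tR$.
\end{defi}

The spanning condition implies that $V$ surjects onto any two coordinates of $k^S$.

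\begin{exx}
\label{ex:pinching}
The seminormal curves, whose singularities are unions of coordinate axes, are those with $W=0$. In general, start from any smooth projective connected curve $\tC$, a finite subset $S$ with uniformisers, and a family $(\ell_i)$ as above. The functions whose expansions lie in the ring $k\oplus tV\oplus t^2\tR$ define a curve of type $(\ell_i)$ with one singular point \cite[Ch.\ IV, \S 1]{Ser}. It has $g=\tg+|S|-1+\dim W$.
\end{exx}

To a curve of type $(\ell_i)$ we attach two graded rings:
\begin{align*}
    Q&=k[x_{ab}: a\neq b]\Big/\Big(\sum_{i\neq a,b} v_ix_{ai}x_{ib}: a,b\in S,\ v\in V,\ v_a=v_b=0\Big)\;,\\
    B&=k[\xi_{ab}]\Big/\Big(\sum_i v_i\xi_{ai}\xi_{ib}: a,b\in S,\ v\in V\Big)\;.
\end{align*}
The case $a=b$ is included in the relations, and all variables with $\nu(a)\neq\nu(b)$ are set to zero. We regard $x=(x_{ab})$ as a matrix with zero diagonal, and write $\widehat{Q}$ and $\widehat{B}$ for the completions at the origin.

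\begin{prop}
\label{prop:local}
Let $C$ be of type $(\ell_i)$ and let $\widehat{\cO}$ be the completed local ring of $\Jb$ at a point $F_0=\nu_*L_0$ of $Z$. There are local homomorphisms
\[
    \widehat{Q}[[s_1,\dots,s_{\tg}]]\longrightarrow\widehat{\cO}\longrightarrow\widehat{B}[[s_1,\dots,s_{\tg}]]
\]
with the following properties.
\begin{enumerate}
\item The first map is surjective, and the composite sends $x_{ab}\mapsto\xi_{ab}$ and $s_j\mapsto s_j$.
\item The ideal of $Z$ in $\widehat{\cO}$ is generated by the $x_{ab}$.
\item An element $\kappa\in(k^\times)^S$ acts on $\widehat{\cO}$ by $x_{ab}\mapsto\kappa_a\kappa_b^{-1}x_{ab}$ and $s_j\mapsto s_j$.
\end{enumerate}
\end{prop}

The proof uses the usual description of sheaves by lattices, as in \cite{Reg}. The $x_{ab}$ will be some of the standard coordinates on the big cell of the Sato Grassmannian, cf.\ \cite{SW}.

\begin{proof}
\emph{Step 1: Lattices.} Let $(\Lambda,\m)$ be an Artinian local $k$-algebra with residue field $k$; a subscript $\Lambda$ denotes tensor product with $\Lambda$. A \emph{lattice} is an $R_\Lambda$-submodule $M\subseteq\tR_\Lambda+\m K_\Lambda$ with $M\oplus K^-_\Lambda=K_\Lambda$. For $b\in S$, let $m_b$ be the unique element of $M\cap(e_b+K_\Lambda^-)$. For $a\neq b$, let $x_{ab}(M)\in\m$ be the coefficient of $t^{-1}e_a$ in $m_b$, and put
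\[
    d(M)=\sum_b e_bm_b\in 1+\m K^-_\Lambda\;.
\]
For $u\in 1+\m K^-_\Lambda$, the elements $m_b$ of the lattice $uM$ are the $um_b$. Hence
\begin{equation}
\label{eq:polar}
    x_{ab}(uM)=x_{ab}(M)\;,\qquad d(uM)=u\,d(M)\;.
\end{equation}

Trivialise $L_0$ formally at $S$ and put $\Gamma=H^0(\tC\setminus S,\cO)\subseteq K$. A lattice $M$ contains $t^2d(M)\tR_\Lambda$, so it lies between $t^N\tR_\Lambda$ and $t^{-N}\tR_\Lambda$ for large $N$. The sections of $L_0\otimes\Lambda$ with poles along $S$ and with expansion in $M$ then form a flat deformation of $F_0$.

Conversely, since $\tC\setminus S$ is affine, every deformation of $F_0$ can be trivialised there, and its completion at the singular points becomes a lattice. Two trivialisations differ by an element of $1+\m\Gamma_\Lambda$. Thus $\widehat{\cO}$ prorepresents the functor of lattices modulo $1+\m\Gamma_\Lambda$.

\emph{Step 2: A slice.} Choose $\gamma_1,\dots,\gamma_{\tg}\in K^-$ mapping to a basis of $K/(\tR+\Gamma)=H^1(\tC,\cO)$. Call $M$ \emph{normalised} if $d(M)=1+\sum_j s_j\gamma_j$ with $s_j\in\m$. We claim that every orbit contains exactly one normalised lattice.

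Indeed, let $\epsilon\in\m$ be killed by $\m$ and let $\phi\in\Gamma$. Multiplying $M$ by $1+\epsilon\phi$ adds $\epsilon\phi^-$ to $d(M)$, where $\phi^-\in K^-$ is the polar part. The polar parts of the elements of $\Gamma$ form a complement to the span of the $\gamma_j$. Moreover, $\phi^-=0$ only for constant $\phi$, and constants act trivially on lattices. Existence and uniqueness follow by induction on the length of $\Lambda$. Evaluating $x_{ab}$ and $s_j$ on normalised lattices therefore defines elements of the maximal ideal of $\widehat{\cO}$.

\emph{Step 3: The equations.} Stability of $M$ under $R_0$ gives $x_{ab}=0$ for $\nu(a)\neq\nu(b)$. Let $v\in V$ with $v_a=v_b=0$. Then
\[
    tv\,m_b=\sum_{i\neq a,b}v_ix_{ib}\,m_i\;,
\]
because both sides lie in $M$ and they agree modulo $K_\Lambda^-$. Comparing coefficients of $t^{-1}e_a$ gives $\sum_i v_ix_{ai}x_{ib}=0$. This defines the first homomorphism.

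\emph{Step 4: Surjectivity.} A lattice over the dual numbers is the graph of an $R$-linear map $\phi:\tR\to K/\tR$. We have to show that $\phi=0$ if the lattice is normalised and all $x_{ab}$ and $s_j$ vanish. The components $\phi_{ab}: k[[t]]\to k(\!(t)\!)/k[[t]]$ satisfy
\[
    v_b\,\phi_{ab}(ty)=v_a\,t\,\phi_{ab}(y)\qquad\text{for all } v\in V\;.
\]
For $a\neq b$, we can take $(v_a,v_b)=(1,0)$ and $(0,1)$. This shows that $\phi_{ab}$ kills $tk[[t]]$ and sends $1$ to $x_{ab}t^{-1}=0$. The component $\phi_{bb}$ is $k[[t]]$-linear, since $R$ surjects onto each factor of $\tR$, and it kills $1$ because $d(M)=1$.

\emph{Step 5: The second homomorphism.} Suppose given $s_j\in\m$ and a matrix $\xi$ with entries in $\m$ satisfying the relations of $B$. Viewing elements of $k^S$ as diagonal matrices, these relations say that $\xi$ commutes with $R_0$ and that $\xi v\xi=0$ for $v\in V$. Then
\[
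    M_\xi=t\tR_\Lambda\oplus(1+t^{-1}\xi)\Lambda^S
\]
is a lattice: it is clearly stable under $R_0$ and $t^2\tR$, and for $y\in\Lambda^S$ we have
\[
    tv(1+t^{-1}\xi)y=tvy+(1+t^{-1}\xi)v\xi y\;.
\]
By \eqref{eq:polar}, the lattice $(1+\sum_j s_j\gamma_j)\,d(M_\xi)^{-1}M_\xi$ is normalised with coordinates $\xi_{ab}$ and $s_j$. This proves (1).

For $\xi=0$ we obtain the lattices $(1+\sum_j s_j\gamma_j)\tR_\Lambda$, which describe the direct image of the universal deformation of $L_0$. Hence the completed local ring of $Z$ is $k[[s_1,\dots,s_{\tg}]]$ and the $x_{ab}$ vanish in it, which gives (2). Finally, $\kappa$ acts by $M\mapsto\kappa M$. This replaces $m_b$ by $\kappa_b^{-1}\kappa m_b$, and (3) follows.
\end{proof}

For the rest of this section, $C$ has a single singular point. We will use the relations of $Q$ in the following form. Given $a,b\in S$ and $z\in W$, write $z=\sum_{i\neq a,b}z_i\ell_i$ and put
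\[
    y_{ab}(z)=\sum_{i\neq a,b} z_i\,x_{ai}x_{ib}\in Q\;.
\]
The relations say that this does not depend on the choice of the $z_i$. Thus $y_{ab}: W\to Q$ is linear and
\begin{equation}
\label{eq:y}
    y_{ab}(\ell_i)=x_{ai}x_{ib}\qquad\text{for } i\neq a,b\;.
\end{equation}

\subsection{A function killed by all coordinates}
\label{sec:segre}

Let $W_0\subseteq k^6$ be the hyperplane of vectors with coordinate sum zero. Let $N\subseteq W_0$ be the set of the twenty vectors having three entries $1$ and three entries $-1$. Consider the symmetric trilinear form
\[
    \Delta(z,z',z'')=\sum_{j=1}^6 z_jz_j'z_j''
\]
on $W_0$. It satisfies $\Delta(n,n,-)=0$ for $n\in N$; the ten points $\pm n$ are the nodes of the Segre cubic.

For distinct $i,j\leq 5$, let $n_{ij}\in N$ be the vector with entries $1$ in the positions $i,j,6$. These vectors represent $N$ up to sign, they span $W_0$, and
\begin{equation}
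\label{eq:fourterm}
    n_{ij}+n_{lm}=n_{il}+n_{jm}\qquad\text{for distinct } i,j,l,m\;.
\end{equation}
For the standard scalar product, each of them has square $6$, and any two distinct ones have product $\pm 2$. In particular, any three are linearly independent.

\begin{lem}
\label{lem:trilinear}
Let $T$ be a trilinear form on $W_0$ which is symmetric in the last two variables and satisfies $T(-,n,n)=0=T(n,n,-)$ for all $n\in N$. Then $T$ is a multiple of $\Delta$.
\end{lem}
\begin{proof}
The values of the ten quadratic forms $\langle n_{ij},-\rangle^2$ at the ten vectors $n_{lm}$ form a matrix with diagonal entries $36$ and all other entries $4$. This matrix is invertible, so the quadratic forms on $W_0$ vanishing on $N$ form a space of dimension $15-10=5$. The map $z\mapsto\Delta(z,-,-)$ is injective and takes values in this space, hence it is onto.

It follows that $T(z,z',z'')=\Delta(\lambda z,z',z'')$ for an endomorphism $\lambda$ of $W_0$. The condition $T(n,n,-)=0$ says that $(\lambda n)_jn_j$ is independent of $j$, so every $n\in N$ is an eigenvector of $\lambda$. The four vectors in \eqref{eq:fourterm} satisfy only one linear relation, so they have the same eigenvalue. Any two of the $n_{ij}$ occur together in such a relation, and hence $\lambda$ is a scalar.
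\end{proof}

Now let $S=S_1\sqcup S_2$ consist of two copies of $N$, let $W=W_0\oplus W_0$, and let $(\ell_i)$ be the tautological family, with $S_r$ lying in the $r$-th summand. By \eqref{eq:fourterm}, it spans $W$ after removing any two members. Note that $V$ is the direct sum of its parts supported on $S_1$ and on $S_2$, and that it contains $(1,\dots,1)$.

Let $I_r\subseteq S_r$ be the copy of $\{n_{12},n_{13},n_{14}\}$, and observe that $\Delta(n_{12},n_{13},n_{14})=4$. Writing $x_{I_1I_2}$ for the submatrix of $x$ with rows $I_1$ and columns $I_2$, we define
\[
    f=\det(x_{I_1I_2})\det(x_{I_2I_1})\in Q\;.
\]

\begin{prop}
\label{prop:socle}
We have $x_{ab}f=0$ in $Q$ for all $a\neq b$, and the image of $f$ in $B$ is nonzero.
\end{prop}
\begin{proof}
For the first claim, we may assume by symmetry that $a\in S_2$. Identify $W_0$ with the second summand of $W$. For $c_1,c_2,c_3\in S_1\cup\{b\}$, define a trilinear map $W_0^3\to Q$ by
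\[
    \Phi(z_1,z_2,z_3)=\det\big(y_{ec_r}(z_r)\big)_{e\in I_1,\ 1\leq r\leq 3}\;.
\]
Every $n\in N$ is of the form $\pm\ell_i$ with $i\in S_2\setminus\{b\}$. If two of the $z_r$ equal $n$, then by \eqref{eq:y} two columns are multiples of $(x_{ei})_{e\in I_1}$, and $\Phi$ vanishes. Applying Lemma \ref{lem:trilinear} to each coordinate in a $k$-basis of $Q$, we obtain an element $D(c_1,c_2,c_3)\in Q$ with
\begin{equation}
\label{eq:D}
    \Phi(z_1,z_2,z_3)+\Phi(z_1,z_3,z_2)=\Delta(z_1,z_2,z_3)\,D(c_1,c_2,c_3)\;.
\end{equation}

First take all $z_r$ equal to $p=\sum_{i\in I_2}\ell_i$. Since $\Delta(p,p,p)=24$, we get
\[
    12\,D(c_1,c_2,c_3)=\det\big(y_{ec_r}(p)\big)\;.
\]
Hence $D$ is alternating, and $12D=f$ when $c_1,c_2,c_3$ enumerate $I_1$.

Next take $z_1=\ell_a$ and choose $z_2,z_3$ with $\Delta(\ell_a,z_2,z_3)=1$. The first column of both determinants in \eqref{eq:D} is then $x_{ac_1}\cdot(x_{ea})_e$. So $D(c_1,c_2,c_3)$ is the product of $x_{ac_1}$ and an element independent of $c_1$.

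Consequently, for $c_0,\dots,c_3\in S_1\cup\{b\}$, the expression $x_{ac_0}D(c_1,c_2,c_3)$ is symmetric in $c_0,c_1$ and antisymmetric in $c_1,c_2$. The product of these two transpositions has order three and acts by $-1$, so the expression is zero. Taking $c_0=b$ gives $x_{ab}f=0$.

For the second claim, we construct a linear form $\Theta$ on the polynomials of degree six in the $\xi_{ab}$. For a three-element subset $I$ of $S_1$ or $S_2$, write $\Delta(I)$ for the value of $\Delta$ on the corresponding vectors. Given such subsets $I\subseteq S_1$ and $I'\subseteq S_2$, and a permutation $\sigma$ of $I\sqcup I'$ which exchanges them, put
\[
    \Theta\Big(\prod_{i\in I\sqcup I'}\xi_{i\sigma(i)}\Big)=\operatorname{sgn}(\sigma)\,\Delta(I)\,\Delta(I')\;.
\]
Let $\Theta$ vanish on all other monomials. Then $\Theta(f)=-36\,\Delta(I_1)\Delta(I_2)\neq 0$.

It remains to see that $\Theta$ kills $\sum_j v_j\xi_{aj}\xi_{jb}\,\mu$ for every $v\in V$ and every monomial $\mu$ of degree four. We may assume that $v$ is supported on $S_2$ and that $\Theta(\xi_{aj}\xi_{jb}\mu)\neq 0$ for some $j\in S_2$. Then $a,b\in S_1$, and $\mu$ involves exactly two indices $j',j''\in S_2$. Replacing $j$ by another element of $S_2\setminus\{j',j''\}$ does not change the cycle type of the permutation. Hence there is a constant $c$ with
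\[
    \Theta(\xi_{aj}\xi_{jb}\,\mu)=c\,\Delta(\ell_j,\ell_{j'},\ell_{j''})\qquad\text{for all } j\in S_2\;,
\]
both sides being zero for $j\in\{j',j''\}$. As $\sum_j v_j\ell_j=0$, the claim follows.
\end{proof}

\subsection{A function which does not extend}
\label{sec:hole}

Now let $E=k^6$, $W=E\otimes E$ and $|S|=445$. Let $\ell_i=\alpha_i\otimes\beta_i$ for general vectors $\alpha_i,\beta_i\in E$. Precisely, we require the following:
\begin{itemize}
\item any six of the $\alpha_i$, and any six of the $\beta_i$, form a basis of $E$;
\item any $36$ of the $\ell_i$ form a basis of $W$;
\item no nonzero form of bidegree $(2,2)$ on $E\times E$ vanishes at $441$ of the pairs $(\alpha_i,\beta_i)$.
\end{itemize}
These are nonempty open conditions, since the space of forms of bidegree $(2,2)$ has dimension $21^2=441$.

For a bilinear form $\Psi$ on $E$ and $\kappa\in(k^\times)^S$, the two matrices
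\begin{equation}
\label{eq:families}
    \xi^+_{ij}=\kappa_i^{-1}\kappa_j\,\Psi(\beta_i,\alpha_j)\;,\qquad\xi^-_{ij}=\kappa_i^{-1}\kappa_j\,\Psi(\alpha_i,\beta_j)
\end{equation}
satisfy the relations of $B$. Their off-diagonal parts are thus points of $\Spec Q$, which we denote by $x^\pm(\kappa,\Psi)$.

\begin{prop}
\label{prop:hole}
There is a regular function $h$ on the complement of the origin in $(\Spec Q)_\red$ such that, for all $\kappa$ and general $\Psi$,
\[
    h(x^+(\kappa,\Psi))=\det\Psi\;,\qquad h(x^-(\kappa,\Psi))=0\;.
\]
No homogeneous polynomial of degree six in the $x_{ab}$ satisfies these identities.
\end{prop}

We first describe the $k$-points $x$ of $\Spec Q$. The underlying fact is the classical description of linear maps preserving matrices of rank one, cf.\ \cite{MM}, which we reprove in the form we need. Call $i\in S$ \emph{active} if both the $i$-th row and the $i$-th column of $x$ are nonzero.

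Each $2\times 2$ minor of the matrix $(y_{ab}(\alpha\otimes\beta))_{a,b}$ is a form of bidegree $(2,2)$ in $(\alpha,\beta)$. By \eqref{eq:y}, it vanishes at all but at most four of the pairs $(\alpha_i,\beta_i)$, so it is zero. If the matrix itself is nonzero, unique factorisation lets us write
\[
    y_{ab}(\alpha\otimes\beta)=u_a(\alpha,\beta)\,w_b(\alpha,\beta)\;,
\]
where $u$ and $w$ are nonzero bihomogeneous polynomial vectors whose bidegrees add up to $(1,1)$. Fix such a factorisation. We say that $x$ is
\begin{itemize}
\item \emph{positive} if $u$ is linear in $\alpha$ and $w$ is linear in $\beta$; in this case put $(p_i,q_i)=(\alpha_i,\beta_i)$;
\item \emph{negative} if $u$ is linear in $\beta$ and $w$ is linear in $\alpha$; in this case put $(p_i,q_i)=(\beta_i,\alpha_i)$;
\item \emph{degenerate} if $u$ or $w$ is constant, or if all $y_{ab}$ vanish.
\end{itemize}

\begin{lem}
\label{lem:points}
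If $x$ is degenerate, then every $2\times 2$ minor of $x$ whose four indices are distinct and active vanishes. Otherwise, there are a bilinear form $\Psi$ on $E$ and scalars $\kappa_i\in k^\times$ for active $i$ with the following properties.
\begin{enumerate}
\item If $i$ is active and $c\neq i$, then
\[
    x_{ci}=\kappa_iu_c(p_i)\;,\quad x_{ic}=\kappa_i^{-1}w_c(q_i)\;,\quad\Psi(q_i,-)=\kappa_iu_i\;,\quad\Psi(-,p_i)=\kappa_i^{-1}w_i\;.
\]
In particular, $x_{ij}=\kappa_i^{-1}\kappa_j\Psi(q_i,p_j)$ for distinct active $i,j$.
\item If $i$ is inactive, then either $\Psi(-,p_i)=0$ and $u_c(p_i)=0$ for all $c\neq i$, or $\Psi(q_i,-)=0$ and $w_c(q_i)=0$ for all $c\neq i$.
\end{enumerate}
\end{lem}
\begin{proof}
If all $y_{ab}$ vanish, there are no active indices. Otherwise \eqref{eq:y} reads
\[
    x_{ai}x_{ib}=u_a(\alpha_i,\beta_i)\,w_b(\alpha_i,\beta_i)\qquad\text{for } a,b\neq i\;.
\]
Let $i$ be active. Away from the diagonal, the $i$-th column of $x$ is then $\kappa_iu(\alpha_i,\beta_i)$ and the $i$-th row is $\kappa_i^{-1}w(\alpha_i,\beta_i)$, for some $\kappa_i\in k^\times$. This settles the degenerate case and gives the first two formulas in (1).

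Now let $x$ be positive or negative. If $i$ is inactive, then $u_c(p_i)=0$ for all $c\neq i$, or $w_c(q_i)=0$ for all $c\neq i$. Some linear form $u_c$ is nonzero, and it kills at most five of the $p_i$. So the first alternative occurs for at most six indices, and the same holds for the second. Thus at most twelve indices are inactive.

For distinct active $i,j$, comparing the two formulas for $x_{ij}$ gives
\begin{equation}
\label{eq:compare}
    \kappa_iu_i(p_j)=\kappa_j^{-1}w_j(q_i)\;.
\end{equation}
Define $\Psi$ by requiring $\Psi(q_i,-)=\kappa_iu_i$ for six chosen active indices $i$. By \eqref{eq:compare}, we have $\Psi(-,p_j)=\kappa_j^{-1}w_j$ for all other active $j$. As any six of these $p_j$ span $E$, equation \eqref{eq:compare} then gives the third formula of (1) for every active index, and in turn the fourth. The statements about $\Psi$ in (2) follow from these two formulas.
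\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hole}]
For a nonzero point $x$ with a chosen factorisation, put $h(x)=\det\Psi$ if $x$ is positive, and $h(x)=0$ otherwise. For general $\Psi$, all indices of $x^\pm(\kappa,\Psi)$ are active. For $x^+$ we have the factorisation
\[
    y_{ab}(\alpha\otimes\beta)=\kappa_a^{-1}\Psi(\beta_a,\alpha)\cdot\kappa_b\Psi(\beta,\alpha_b)\;,
\]
which is positive with associated form $\Psi$. The analogous factorisation for $x^-$ is negative.

It therefore suffices to find, for each $a\neq b$, an element $H_{ab}\in Q[x_{ab}^{-1}]$ which takes the value $h(x)$ at every point with $x_{ab}\neq 0$, for every choice of factorisation. This will also show that $h(x)$ is independent of that choice.

\emph{Step 1: Some elements of $Q[x_{ab}^{-1}]$.} For distinct $i,j\notin\{a,b\}$, put
\[
    x'_{ij}=x_{ij}-x_{ib}x_{aj}/x_{ab}\;,
\]
and let $x^*$ stand for either $x$ or $x'$. For six distinct indices outside $\{a,b\}$, put
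\[
    \phi^*(i_1,\dots,i_6)=x_{i_1i_2}\,x'_{i_2i_3}\,x_{i_4i_5}\,x^*_{i_5i_6}\,\big(x_{i_3i_1}x_{i_6i_4}-x_{i_3i_4}x_{i_6i_1}\big)\;.
\]
Choose six disjoint subsets $T_1,\dots,T_6$ of $S\setminus\{a,b\}$ with $36$ elements each. Each indexes a basis of $W$. So there is a unique multilinear map $\Phi^*: W^6\to Q[x_{ab}^{-1}]$ with
\[
    \Phi^*(\ell_{i_1},\dots,\ell_{i_6})=\phi^*(i_1,\dots,i_6)\qquad\text{for } i_r\in T_r\;.
\]

\emph{Step 2: Their values.} In both terms of $\phi^*$, each index occurs once as a row and once as a column. Hence $\phi^*$ vanishes at $x$ if one of the six indices is inactive. By Lemma \ref{lem:points}, it follows that $\Phi^*$ vanishes at degenerate points.

If $x$ is positive or negative, put
\[
    \Psi'(q,p)=\Psi(q,p)-w_b(q)u_a(p)/x_{ab}\;.
\]
The value of $\phi^*$ is then obtained by substituting $\Psi(q_i,p_j)$ for $x_{ij}$ and $\Psi'(q_i,p_j)$ for $x'_{ij}$. If all six indices are active, this follows from part (1) of the lemma, since the $\kappa_i$ cancel. If one is inactive, both expressions vanish by part (2). The substituted expression is multilinear in the $\ell_{i_r}$. So at a positive point, $\Phi^*(\lambda_1\otimes\mu_1,\dots,\lambda_6\otimes\mu_6)$ equals
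\begin{equation}
\label{eq:value}
\begin{split}
    &\Psi(\mu_1,\lambda_2)\,\Psi'(\mu_2,\lambda_3)\,\Psi(\mu_4,\lambda_5)\,\Psi^*(\mu_5,\lambda_6)\\
    &\qquad\cdot\big(\Psi(\mu_3,\lambda_1)\Psi(\mu_6,\lambda_4)-\Psi(\mu_3,\lambda_4)\Psi(\mu_6,\lambda_1)\big)\;,
\end{split}
\end{equation}
where $\Psi^*$ is $\Psi$ or $\Psi'$ according to the choice of $x^*$. At a negative point, it equals the same expression with the letters $\lambda$ and $\mu$ exchanged.

Next, we always have $\Psi'(q_a,-)=0$ or $\Psi(-,p_a)=0$. Indeed, if $a$ is active, then $x_{ab}=\kappa_a^{-1}w_b(q_a)$ and $\Psi(q_a,-)=\kappa_au_a$, which gives the first equality. If $a$ is inactive, we use part (2) of the lemma. At a negative point, $q_a=\alpha_a$ and $p_a=\beta_a$. We conclude that $\Phi^*(\lambda_1\otimes\mu_1,\dots,\lambda_6\otimes\mu_6)$ vanishes at all negative points provided that
\begin{equation}
\label{eq:condition}
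    \lambda_2=\alpha_a\qquad\text{and}\qquad\beta_a\in\{\mu_1,\mu_4\}\;.
\end{equation}

\emph{Step 3: Expanding the determinant.} Choose two bases of $E$ of determinant one, beginning with $\beta_a$ and with $\alpha_a$, respectively. Use the first for the rows and the second for the columns to write $\Psi$ as a matrix $(\Psi_{rs})$. Expand $\det\Psi$ along the first column, expand each resulting $5\times 5$ minor along its first row, and apply Laplace expansion to the remaining $4\times 4$ minors. This writes $\det\Psi$ as a signed sum of products
\[
    \Psi_{r1}\,\Psi_{r's}\,\delta\,\delta'\qquad\text{with } 1\in\{r,r'\}\;,
\]
where $\delta$ and $\delta'$ are $2\times 2$ minors of $\Psi$.

The form $\Psi-\Psi'$ has rank at most one, so its minor in the position of $\delta$ vanishes. Multiplying out, this expresses $\delta$ as a signed sum of six terms, each of which is an entry of $\Psi'$ times an entry of $\Psi$ or $\Psi'$. Thus $\det\Psi$ is a signed sum of expressions \eqref{eq:value}. Here $\Psi_{r1}$ and $\Psi_{r's}$ play the roles of $\Psi(\mu_1,\lambda_2)$ and $\Psi(\mu_4,\lambda_5)$, and $\delta'$ is the last factor.

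The vectors $\lambda_r,\mu_r$ in each term are members of our two bases, they do not depend on $x$, and they satisfy \eqref{eq:condition}. Let $H_{ab}$ be the corresponding signed sum of values of the maps $\Phi^*$. By Step 2, it equals $\det\Psi$ at positive points and vanishes at all others. This proves the existence of $h$.

\emph{Step 4: No polynomial works.} Suppose that a homogeneous polynomial $P$ of degree six satisfies the two identities. They hold for all $\kappa$, so we may replace $P$ by its $(k^\times)^S$-invariant part. Then $P$ is a linear combination of monomials $\prod_{r=1}^6x_{i_ri_{\sigma(r)}}$, where $\sigma$ is a permutation and the $i_r$ need not be distinct.

Apply Cayley's operator $\Omega=\det(\partial/\partial\Psi_{rs})$, formed in the standard basis of $E$. Expanding the determinant shows that
\[
    \Omega\prod_{r=1}^6\Psi(\mu_r,\lambda_r)=\det(\mu_1,\dots,\mu_6)\det(\lambda_1,\dots,\lambda_6)\;.
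\]
Whether we evaluate the monomial above at $x^+(1,\Psi)$ or at $x^-(1,\Psi)$, applying $\Omega$ therefore gives
\[
    \operatorname{sgn}(\sigma)\det(\alpha_{i_1},\dots,\alpha_{i_6})\det(\beta_{i_1},\dots,\beta_{i_6})\;.
\]
It follows that $\Omega\det\Psi=\Omega\,0=0$. But $\Omega\det\Psi=6!$, a contradiction.
\end{proof}

\section{The Abel map on Picard schemes}

We begin with the statements which hold for all curves.

\begin{thm}
\label{thm:general}
Let $C$ be an integral projective curve.
\begin{enumerate}
\item For $Y=\Jb$ or $Y=\Jb_\red$, we have $\Pic^\tau_Y=\Pic^0_Y\cong J\times\G_a^u$ with $u=h^1(Y,\cO)-g$, and $A^*$ is the first projection.
\item The map $C^\sn\to\Jb^\sn$ induced by $A$ gives an isomorphism $\Pic^\tau_{\Jb^\sn}\cong\Pic^0_{C^\sn}$.
\end{enumerate}
\end{thm}
\begin{proof}
Reduction and seminormalisation are universal homeomorphisms, so they preserve fundamental groups. By Proposition \ref{prop:pi1} and \eqref{eq:kummer}, all the pullback maps in question are bijective on torsion points. By Lemma \ref{lem:torsionfree}, their kernels are vector groups. Together with Proposition \ref{prop:rightinverse}, this proves (1).

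For a seminormal affine scheme $U$ of finite type, Traverso's theorem \cite{Tra} says that $\Pic(U\times\mathbb{A}^1)=\Pic(U)$. The same equality holds for units, and hence $\Pic(X\times\mathbb{A}^1)=\Pic(X)$ for every seminormal connected projective scheme $X$. So $\Pic_X$ contains no copy of $\G_a$. It follows that the map in (2) is injective and that its target is a semiabelian variety. Its image is closed and contains all torsion points, which are dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro-sn}]
We may assume that $C$ is singular. By Theorem \ref{thm:general}, it suffices to show that $\Jb$ is seminormal. We apply Proposition \ref{prop:local} with $W=0$. In this case $Q$ is defined by the squarefree monomials $x_{ai}x_{ib}$, and setting the $\xi_{aa}$ to zero defines a retraction $B\to Q$. Hence the surjection $\widehat{Q}[[s_1,\dots,s_{\tg}]]\to\widehat{\cO}$ is an isomorphism.

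A reduced union of coordinate subspaces is seminormal, because a function which is polynomial on each subspace is a polynomial. Seminormality of a scheme of finite type can be tested on its completed local rings \cite{GT}. So $\Jb$ is seminormal along $Z$.

The locus where $\Jb$ is not seminormal is closed and $G$-stable. If it were nonempty, it would contain a $G$-fixed point $F$ by Borel's theorem. Let $L_0$ be the quotient of $\nu^*F$ by its torsion, so that $F\subseteq\nu_*L_0$, and let $M$ be the completion of $F$ at the singular points. The translate of $F$ by $u\in\tR^\times$ is the subsheaf of $\nu_*L_0$ defined by $uM$. An isomorphism between the two subsheaves induces an automorphism of $L_0$, which is a scalar. Thus $uM=M$ for all $u$. As $\tR$ is spanned by its units, $M$ is an $\tR$-module. Hence $F=\nu_*L_0\in Z$, a contradiction.
\end{proof}

It remains to turn the two functions from Section 4 into cohomology classes which vanish on $C$.

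\begin{thm}
\label{thm:scheme}
For every $\gamma\geq 1$, there is a curve $C$ with one singular point, of the type considered in Section \ref{sec:segre}, such that $H^0(\Jb,\cO)$ is nonreduced and $\dim\Pic^0_{\Jb}\geq g+\gamma$.
\end{thm}
\begin{proof}
Let $D$ be a smooth projective curve of genus $\gamma$ and let $\tC\to D$ be a smooth connected branched cover of degree $40$. Let $S$ be an unramified fibre, and let $t$ be the pullback of a uniformiser on $D$. Identify $S$ with the index set of Section \ref{sec:segre} and form $C$ as in Example \ref{ex:pinching}. Since $(1,\dots,1)\in V$, the ring $R$ contains $k[[t]]$. So the cover descends to a morphism $\pi: C\to D$.

\emph{Step 1: A global function.} Let $\cN\subseteq\cO_{\Jb}$ be the annihilator of the ideal of $Z$. This is a $J$-equivariant coherent sheaf on $Z\cong J/G$. Hence it is the vector bundle associated with the representation of $G$ on its fibre at a point $F_0$, and every $G$-invariant vector in this fibre extends to a global section.

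By Propositions \ref{prop:local} and \ref{prop:socle}, the element $f$ lies in the completed stalk of $\cN$. It does not lie in $(s_1,\dots,s_{\tg})\widehat{\cO}$, since its image in $\widehat{B}$ is nonzero. So $f$ defines a nonzero vector in the fibre, and this vector is invariant under $(k^\times)^S$. The unipotent part of $G$ preserves the space of torus invariants and has a nonzero fixed vector in it.

We obtain a section $\epsilon\in H^0(\Jb,\cN)\subseteq H^0(\Jb,\cO)$ with nonzero germ at $F_0$. It is nilpotent, because $\Jb$ is connected and projective and $\epsilon$ vanishes on $J$.

\emph{Step 2: Cohomology classes.} Let $P=\Pic^0_D$ act on $\Jb$ through $\pi^*$, and let $\rho_0: P\to\Jb$ be the orbit map of $F_0$. It is finite, since $P\to\Pic^0_{\tC}$ has finite kernel. Let $\mathcal{L}$ be an ample line bundle on $\Jb$. Comparing $\mathcal{L}$ with its translates defines a pointed morphism $P\to\Pic^0_{\Jb}$. Its composite with $\rho_0^*$ is the polarisation of $P$ defined by the ample bundle $\rho_0^*\mathcal{L}$, which is \'etale. Therefore
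\[
    \rho_0^*: H^1(\Jb,\cO)\to H^1(P,\cO)\cong k^\gamma
\]
is surjective.

Choose an Artinian quotient $\Lambda$ of $\cO_{\Jb,F_0}$ in which $\epsilon$ has nonzero image $\epsilon_\Lambda$, and let $\rho: P\times\Spec\Lambda\to\Jb$ be the action map. All global functions on its source come from $\Lambda$, so $\rho^*\epsilon=\epsilon_\Lambda$.

For $\eta\in H^1(\Jb,\cO)$, the class $\rho^*\eta\in H^1(P,\cO)\otimes\Lambda$ reduces to $\rho_0^*\eta$ modulo the maximal ideal. If $\rho_0^*\eta\neq 0$, then one of the coordinates of $\rho^*\eta$ is a unit, and so
\[
    \rho^*(\epsilon\eta)=\epsilon_\Lambda\,\rho^*\eta\neq 0\;.
\]
This shows that $\epsilon\cdot H^1(\Jb,\cO)$ has dimension at least $\gamma$. On the other hand, $A^*\epsilon=0$ because $C$ is reduced, so this subspace is killed by $A^*$. The result now follows from Theorem \ref{thm:general}.
\end{proof}

\begin{rem}
For planar singularities, Arinkin deduces autoduality from the full faithfulness of the Fourier--Mukai functor from $J$ to $\Jb$ \cite{Ari11}. This functor sends the skyscraper sheaf at the origin to $\cO_{\Jb}$. For the curves above it is therefore not fully faithful, already on morphisms of degree zero.
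\end{rem}

The classes just constructed vanish on $\Jb_\red$. Our second example shows that removing the nilpotents does not restore autoduality.

\begin{thm}
\label{thm:reduced}
Let $C$ be a curve with normalisation $\mathbb{P}^1$ and one singular point, of the type considered in Section \ref{sec:hole}, so that $g=480$. Then $\dim\Pic^0_{\Jb_\red}>g$.
\end{thm}
\begin{proof}
Put $Y=\Jb_\red$. The orbit $Z$ is a single point $F_0$. The Abel map avoids it, because neither $R$ nor its maximal ideal is an $\tR$-module. By Theorem \ref{thm:general}, it suffices to find a nonzero class in $H^1(Y,\cO)$ which vanishes on $Y\setminus\{F_0\}$. We use the exact sequence
\[
    H^0(Y\setminus\{F_0\},\cO)\to H^1_{\{F_0\}}(Y,\cO)\to H^1(Y,\cO)\to H^1(Y\setminus\{F_0\},\cO)\;.
\]

The ring $\widehat{\cO}_{Y,F_0}$ is reduced, and by Proposition \ref{prop:local} its maximal ideal is generated by the $x_{ab}$. Hence the function $h$ of Proposition \ref{prop:hole} pulls back to its punctured spectrum. Local cohomology is unchanged by completion, so $h$ defines a class in $H^1_{\{F_0\}}(Y,\cO)$. Suppose that this class maps to zero in $H^1(Y,\cO)$. Then, on the punctured spectrum,
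\[
    h=\phi+P
\]
for some $\phi\in H^0(Y\setminus\{F_0\},\cO)$ and some power series $P$ in the $x_{ab}$.

Let $k[[\Psi]]$ be the power series ring in the $36$ entries of $\Psi$. For each $\kappa$ and each sign, Proposition \ref{prop:local} and \eqref{eq:families} give a homomorphism
\[
    \widehat{\cO}_{Y,F_0}\to k[[\Psi]]\;,\qquad x\mapsto x^\pm(\kappa,\Psi)\;.
\]
It is surjective, since the entries of $x^\pm(\kappa,\Psi)$ span the linear forms in $\Psi$. The closure $Y'$ of the image of $\Spec k[[\Psi]]$ in $Y$ is thus an integral projective variety of dimension at least $36$. The restriction of $\phi$ to $Y'\setminus\{F_0\}$ extends to the normalisation of $Y'$, so it is constant.

Up to additive constants, we therefore have $P(x^+(\kappa,\Psi))=\det\Psi$ and $P(x^-(\kappa,\Psi))=0$ in $k[[\Psi]]$, for every $\kappa$. The homogeneous part of $P$ of degree six now contradicts Proposition \ref{prop:hole}.
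\end{proof}

\end{document}
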